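# Departure time choice equilibrium with heterogeneous users at two tandem bottlenecks: non-uniqueness and PPAD-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a single bottleneck, the departure-time choice equilibrium (DTCE) of heterogeneous commuters solves a linear program and has unique costs. It has been conjectured that the linear programming approach extends to corridors with several bottlenecks. This paper shows that it fails for two bottlenecks in tandem, with point queues, no route choice, and the usual linear penalties for early and late arrival. For every fixed pair of capacities with the larger one downstream, it is shown that (i) the model can simulate an arbitrary affine variational inequality on a box, (ii) computing an exact or approximate equilibrium is PPAD-complete, and (iii) deciding whether the equilibrium is unique is coNP-complete. An explicit example with five groups has two equilibria with different costs.

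## 1. Introduction

The bottleneck model of Vickrey (1969) is the standard description of how commuters trade queuing delay against schedule delay. For a single bottleneck, its theory is close to complete. An equilibrium exists and its costs are unique (Smith, 1984; Daganzo, 1985; Lindsey, 2004). With any number of user groups, it solves a linear programming (LP) problem (Iryo and Yoshii, 2007). Akamatsu et al. (2021) identified this problem as one of optimal transport and traced the known sorting patterns to the Monge property. They concluded with the conjecture that an LP problem also yields the equilibrium of heterogeneous commuters in a corridor with several bottlenecks.

Studies of corridors have supported this conjecture. After the two-bottleneck analyses of Kuwahara (1990) and Arnott et al. (1993), Akamatsu et al. (2015) formulated the general corridor problem and obtained existence and uniqueness results under restrictions on preferences. Fu et al. (2022) showed that, under a bound on the slope of the schedule delay cost, the equilibrium queues of homogeneous users equal the multipliers of an LP problem. This *queue replacement principle* has been extended, under suitable conditions, to proportional schedule delay costs (Sakai et al., 2024), to homogeneous users with route choice (Sakai et al., 2025), and to distributed preferred arrival times with location choice (Sakai et al., 2026).

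In the queue replacement results, however, preferences are ordered along at most one dimension, whereas the single-bottleneck LP problem needs no such restriction. Three questions therefore remain. First, are equilibrium costs unique under general heterogeneity? Second, is there an equivalent convex problem? Finally, is there any efficient solution method?

This paper answers all three in the negative, the last under a standard complexity assumption. We show that *two* bottlenecks already make the DTCE problem PPAD-complete. It is thus as hard as computing a Brouwer fixed point or a Nash equilibrium of a finite game (Papadimitriou, 1994). The result holds for every capacity ratio greater than one, and within the slope bound used for queue replacement.

Earlier negative results on traffic equilibria rest on route choice. Examples are the multiple dynamic equilibria of Iryo (2011), the PPAD-completeness of static multiclass assignment (Klimm and Warode, 2020), and the NP-hardness results of Graf and Harks (2023) for instantaneous equilibria. Here the network is one fixed road, and the difficulty comes entirely from users' preferences.

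The approach rests on a one-way interaction, which also underlies the paradox of Arnott et al. (1993). The downstream queue changes the rate at which upstream users reach the destination, but the size of the upstream queue has no corresponding effect. A boundary between two downstream groups consequently behaves like a transistor, and feedback between transistors is a classical source of multiple equilibria (Nielsen and Willson, 1980). We combine this observation with the isocost queueing curves of the single-bottleneck literature (see Lindsey, 2004). Nested curves at the two bottlenecks act as two stacks, which suffice to evaluate any linear map.

Section 2 describes the model. Section 3 reduces it to finitely many equations and presents the example. Section 4 states the main theorems. Sections 5 and 6 construct and analyze the instances on which they rest, and Section 7 concludes. Most proofs are in the appendices.

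## 2. Morning commute equilibrium problem in a corridor

### 2.1. Setting

A road leads through bottleneck 2 and then bottleneck 1 to a single destination. Each bottleneck is a first-in-first-out point queue, and origin $i$ lies just upstream of bottleneck $i$. Free-flow travel times only shift clocks and are set to zero. We choose the unit of mass so that the capacities are
$$\mu_2=1,\qquad \mu_1=1+m,$$
where $m>0$ is a fixed rational number.

There are $K$ groups of users. Those in $\mathcal K_1$ start at origin 1, and those in $\mathcal K_2$ start at origin 2. Group $k$ has mass $Q_k>0$ and preferred arrival time $\sigma_k$. Its schedule delay cost for arrival at time $s$, in units of queuing time, is
$$c_k(s)=\beta_k(\sigma_k-s)^+ +\gamma_k(s-\sigma_k)^+ .$$

**Assumption 2.1.** (a) $0<\beta_k<1$ and $\gamma_k>0$ for all $k$. (b) $\gamma_k\le m$ for $k\in\mathcal K_1$. (c) No two groups have the same $\beta_k$, and no two have the same $\gamma_k$.

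Part (a) is standard. Part (b) is the type of slope bound under which queue replacement has been established, and part (c) excludes ties. These restrictions only strengthen the hardness results. We write $\Delta$ for the least distance between two of the numbers $0,\beta_k,-\gamma_k$.

### 2.2. Formulation

Following Akamatsu et al. (2015), we index all variables by the arrival time $s$ at the destination. Let $x_k(s)\ge0$ be the arrival rate of group $k$, and let $b_i(s)\ge 0$ be the queuing delay at bottleneck $i$. These functions vanish outside a bounded interval. The entry times $\tau_1(s)=s-b_1(s)$ and $\tau_2(s)=\tau_1(s)-b_2(s)$ are nondecreasing and right-continuous.

The queuing conditions require, for all $s<s'$,
$$\int_s^{s'}\sum_{k}x_k\le\mu_1(s'-s),\quad\text{with equality if } b_1>0\text{ on }(s,s'],\tag{2.1}$$
$$\int_s^{s'}\sum_{k\in\mathcal K_2}x_k\le\tau_1(s')-\tau_1(s),\quad\text{with equality if } b_2>0\text{ on }(s,s'].\tag{2.2}$$
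Condition (2.2) reflects that a user arriving at $s$ leaves bottleneck 2 at $\tau_1(s)$. Flow conservation requires $\int x_k=Q_k$.

The trip cost is $b_1(s)+c_k(s)$ for $k\in\mathcal K_1$ and $b_1(s)+b_2(s)+c_k(s)$ for $k\in\mathcal K_2$. Let $v_k\ge0$ be its infimum over $s$.

**Definition.** A state satisfying these conditions is a *$\delta$-equilibrium* if, for every $k$, the trip cost is at most $v_k+\delta$ at almost every $s$ with $x_k(s)>0$. It is an *equilibrium* if $\delta=0$.

## 3. Cost-based formulation

### 3.1. Equivalent demand equations

For a cost vector $v\ge0$, define the isocost curves and their envelopes by
$$T_k(s)=v_k-c_k(s),\qquad P=\max\Big\{0,\max_{k\in\mathcal K_1}T_k\Big\},\qquad W=\max\Big\{P,\max_{k\in\mathcal K_2}T_k\Big\}.$$
We call $\mathcal K_1$ the *lower layer* and $\mathcal K_2$ the *upper layer*. The vector $v$ induces the flows
$$x_k^v=\begin{cases}1-P' & k\in\mathcal K_2,\ T_k=W>P,\\ m+P' & k\in\mathcal K_1,\ 0<T_k=P<W,\\ 1+m & k\in\mathcal K_1,\ 0<T_k=P=W,\\ 0&\text{otherwise,}\end{cases}\tag{3.1}$$
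and the *demands* $D_k(v)=\int x_k^v$.

**Proposition 3.1.** *Suppose that Assumption 2.1 holds.*

1. *The equilibria are exactly the states $(x,b_1,b_2)=(x^v,P,W-P)$ with $D(v)=Q$.*
2. *The cost vector of a $\delta$-equilibrium satisfies $|D_k(v)-Q_k|\le10\mu_1K^2\delta/\Delta$ for all $k$.*
3. *An equilibrium exists. For rational data, computing a rational equilibrium cost vector is in PPAD.*

**Proof.** See Appendix A.

We henceforth identify an equilibrium with its cost vector.

### 3.2. Illustrative example: multiple equilibria

Let $\mu_1=2$ and $\mu_2=1$, and consider the following groups and cost vectors.

| $k$ | origin | $\beta_k$ | $\gamma_k$ | $\sigma_k$ | $Q_k$ | $v_k^{\rm I}$ | $v_k^{\rm II}$ |
|---|---|---|---|---|---|---|---|
| 1 | 1 | 0.75 | 0.75 | 0 | 2640 | 1125 | 1098 |
| 2 | 1 | 0.8 | 1 | 220 | 360 | 1270 | 1181 |
| 3 | 2 | 0.1 | 25 | −1610 | 10320 | 1031.5 | 1031 |
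| 4 | 2 | 0.2 | 27 | 600 | 1335 | 1347.5 | 1221 |
| 5 | 2 | 0.5 | 0.5 | 620 | 3055 | 1082.5 | 1121 |

**Proposition 3.2.** *Both $v^{\rm I}$ and $v^{\rm II}$ are equilibria, and $v^{\rm I}$ is isolated. In particular, the set of equilibrium cost vectors is not convex.*

**Proof.** The envelopes are as follows.

| | I | II |
|---|---|---|
| $P=T_1$ | $[-1500,20]\cup[1460,1500]$ | $[-1464,60]\cup[1212,1464]$ |
| $P=T_2$ | $[20,1460]$ | $[60,1212]$ |
| $W=T_3$ | $[-11925,-1605]$ | $[-11920,-1600]$ |
| $W=T_4$ | $[-1605,610]$ | $[-1600,160]\cup[250,604]$ |
| $W=P=T_2$ | none | $[160,250]$ |
| $W=T_5$ | $[610,2785]$ | $[604,2862]$ |

In state I, $P(610)=880$, and (3.1) gives
$$D=(1.75\cdot1500+0.25\cdot60,\ \ 1.8\cdot200,\ \ 10320,\ \ 2215-880,\ \ 2175+880)=Q .$$
In state II, $P(160)=1133$, $P(250)=1151$ and $P(604)=797$, so that
$$D=(1.75\cdot1464+0.25\cdot312,\ \ 1.8\cdot100+2\cdot90,\ \ 10320,\ \ 627+708,\ \ 2258+797)=Q .$$

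Near $v^{\rm I}$ we have $D_1+D_2=\frac83v_1$ and $D_2=\frac{36}{31}(v_2-v_1+165)$. These equations fix $v_1$, $v_2$ and hence $P$. If some of $v_3,v_4,v_5$ were raised, the groups with the largest increase would jointly gain demand. The case of a decrease is symmetric. ∎

In state II, group 2 has bottleneck 1 to itself during $[160,250]$, which takes 72 units of throughput from group 4. The later part of the downstream queue is then shorter by 89. Members of group 4 can therefore leave bottleneck 2 later by that amount and still be on time. Group 4 gains more than it loses and its cost falls, which is what keeps the interval open.

Hence the equilibrium costs are not in general the solution set, or a linear image of the solution set, of any convex program. Placing $r$ copies of the example far apart in time gives at least $2^r$ equilibria with $5r$ groups.

## 4. Universality and computational complexity

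For an $n\times n$ matrix $A$ and a vector $a$, consider the variational inequality
$$\text{[VI}(A,a)\text{]}\qquad\text{find }z\in[-1,1]^n\text{ such that }(Az+a)\cdot(z'-z)\ge0\quad\forall z'\in[-1,1]^n .$$
No symmetry or monotonicity is assumed. The *magnitude* $M$ of a DTCE instance is the largest of $K$, $1/\Delta$ and all $Q_k,|\sigma_k|,\gamma_k$.

**Theorem 4.1.** *Fix $m>0$. Let $A$ and $a$ have rational entries in $[-1,1]$, and let $\eta\in(0,1)$ be rational. In polynomial time one can construct an instance with $K=O(n^4)$ groups that satisfies Assumption 2.1, a number $\delta>0$, and a polynomial-time computable map $v\mapsto z(v)$, with the following properties.*

1. *There are $\hat A,\hat a$, within $\eta$ of $A,a$ in every entry, such that $z(\cdot)$ is a bijection from the equilibria onto the solutions of* [VI$(\hat A,\hat a)$].
2. *If $v$ is the cost vector of a $\delta$-equilibrium, then $z(v)$ solves* [VI$(A,a')$] *for some $a'$ with $\|a'-a\|_\infty\le\eta$.*
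3. *$M$ and $1/\delta$ are bounded by a polynomial in $n/\eta$.*

The proof occupies Sections 5 and 6. Its main consequence is the following.

**Theorem 4.2.** *Fix any rational capacities $\mu_1>\mu_2$, and consider instances satisfying Assumption 2.1.*

1. *Computing an equilibrium is PPAD-complete.*
2. *Computing the cost vector of a $\delta$-equilibrium is PPAD-complete, even if $M$ and $1/\delta$ are polynomially bounded in $K$.*
3. *Deciding whether the equilibrium is unique is coNP-complete.*

**Proof.** See Appendix B.

Thus, unless every problem in PPAD is solvable in polynomial time, no polynomial-time procedure recovers the equilibrium from a sequence of LP problems. Part 2 shows that the obstacle is not numerical precision. The lower bounds extend to longer corridors by leaving the additional upstream origins empty.

## 5. Construction of the model

### 5.1. Linear maps as bracket words

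A *word* is a string of round brackets, square brackets and dots. The round brackets are balanced among themselves, as are the square brackets, but the two kinds may interleave. A dot immediately precedes each closing square bracket, and there are no other dots. Round pairs $e$ will become groups of the lower layer, and square pairs $f$ will become groups of the upper layer. We write $f\in e$ if the dot of $f$ lies inside $e$.

Each round pair carries a real *signal* $y_e$. Its opening bracket has charge $+y_e$, and its closing bracket has charge $-y_e$. Let $\chi_f(y)$ be the total charge of the round brackets whose innermost enclosing square pair is $f$.

The round pairs $1,\dots,n$ are the *main* pairs, and we put $y^\circ=(y_1,\dots,y_n)$. Every other round pair is *auxiliary* and has a *gain* $\kappa_e>0$. Given $y^\circ$ and residuals $\rho$, consider the following equations for the auxiliary signals and for numbers $j_f$:
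$$j_f=\chi_f(y)+\rho_f\quad\forall f,\qquad\Big(1+\frac1{\kappa_e}\Big)y_e=\sum_{f\in e}j_f+\rho_e\quad\forall\text{ auxiliary }e.\tag{5.1}$$

**Lemma 5.1.** *One can compute a word of length $N=O(n^4)$, gains in $[\frac12,4n+1]$, and a bound $\Lambda\ge1$ polynomial in $n$, as follows. The main pairs are nested as $1\supset\dots\supset n$, with all auxiliary pairs inside pair $n$, and:*

1. *System (5.1) has a unique solution, and $\|y\|_\infty\le\Lambda(\|y^\circ\|_1+\|\rho\|_1)$.*
2. *For each main pair $i$, $\big|\sum_{f\in i}j_f-2y_i+(Ay^\circ)_i\big|\le\Lambda\|\rho\|_1$.*
3. *An auxiliary signal $y_e$ depends on $\rho_e$ through the term $\kappa_e\rho_e$. It does not depend on the residuals of auxiliary pairs closed after $e$.*

**Proof.** See Appendix C.

### 5.2. Parameters

Set
$$B=4n\Lambda,\qquad B'=5N(B+1),\qquad H=4B,\qquad L=24N^2R,$$
where $R\ge B'$ is polynomial in $n$ and is fixed in Appendix D.2. Next choose $\lambda=\eta/\mathrm{poly}(n)$ sufficiently small. Finally, choose $\varepsilon<\lambda$ to be a sufficiently small inverse polynomial in $n/\eta$.

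All constants may depend on $m$. The notation $O^*(\cdot)$ hides factors that are polynomial in $n/\eta$ and independent of $\varepsilon$. The $r$-th symbol of the word is placed at time $rL$. Its *window* is the open interval of radius $4R$ around that time.

We specify each group by its two slopes and a *nominal* curve $\bar T_k$. The peak of this curve defines $\sigma_k$ and a nominal cost $\bar v_k$.

### 5.3. Carriers

The *carriers* are groups with nearly flat curves. The *roof* is an upper carrier with $\beta=\gamma=\varepsilon$, peak time $(N+1)L$ and nominal cost $H$. The corresponding base of the lower layer is the zero function, called the *ground*. We treat it as a fictitious carrier whose curve never moves and whose flow rate is $m$ when it is highest in its layer.

Each round pair gives a lower carrier, and each square pair gives an upper carrier. The *parent* of a pair is the innermost enclosing pair of the same kind, or else the ground or the roof, respectively. A pair opened by the $r$-th symbol has
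$$\beta=(r+1)\varepsilon,\qquad\gamma=(4N^2+r)\varepsilon .$$
Its nominal curve is the one that meets its parent's nominal curve at its two brackets. The *deviation* of a carrier is $(v_k-\bar v_k)/\varepsilon$.

**Lemma 5.2.** *The carriers are well defined, and their curves are affine on every window. Suppose that all deviations are at most $R$ in absolute value. Then the highest carrier of a layer is that of the innermost enclosing pair, or the base if there is none, except in the windows of that layer's brackets. In such a window, it is one of the two carriers that meet at the bracket.*

**Proof.** See Appendix D.1.

### 5.4. Steep groups

Each symbol receives one *steep* group.

- A dot receives a *spike*. This is a lower group with $\beta=\gamma=\min(m,1)/2$ and a nominal peak of height $2H$ at the dot. It pierces the upper layer.
- A square bracket receives an *upper wall*. This is an upper group with $\beta=1/2$ and $\gamma=1/\lambda$.
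- A round bracket of pair $e$ receives a *lower wall*. This is a lower group with $\beta=\gamma/(2m)$ and $(m-\gamma)/(\beta+\gamma)=1/(2\kappa_e)$. For main pairs we put $\kappa_e=1$.

We decrease all these slopes by amounts less than $\lambda$, so that they are distinct with gaps of at least $\lambda/\mathrm{poly}(n)$. Every lower group then has $\beta\le1/2$ and $\gamma<m$, and Assumption 2.1 holds with $\Delta\ge\varepsilon$.

It remains to position the walls. Each wall has a *threshold* $h$. It equals $B'$ for upper walls, $1$ for the opening brackets of main pairs, and $B$ for the other lower walls.

Measure time from the bracket. Let $p<p'$ be the slopes of the left and right carriers meeting there, and put $J=p'-p\in[\varepsilon,10N^2\varepsilon]$. Define
$$(\theta_-,\theta_+)=\begin{cases}\dfrac{(m-\gamma,\ m+\beta)}{(\beta-p)(m-\gamma)+(\gamma+p')(m+\beta)}&\text{for a lower wall,}\\[3mm]\dfrac{(1,\ 1)}{\beta+\gamma+J}&\text{for an upper wall.}\end{cases}\tag{5.2}$$
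The nominal curve of the wall meets the left carrier at time $-\omega_-$ and the right carrier at time $\omega_+$, where
$$\omega_\pm=\varepsilon h\,(1/J-\theta_\pm)\in\big[h/(20N^2),\,h\big].\tag{5.3}$$
A wall thus hides the crossing of two carriers. A lower wall has height at most $B+O^*(\varepsilon)$, so it stays below the roof.

Finally, we set $Q_k=D_k(\bar v)$ for all groups except the main carriers. For these we set
$$Q_i=D_i(\bar v)-\varepsilon(a_i-a_{i+1}),\qquad a_{n+1}=0 .$$
All masses are positive. All data are rational, are computable in polynomial time, and are polynomially bounded in $n/\eta$.

## 6. Analysis of the constructed model

### 6.1. Localization

The first step shows that *every* equilibrium is close to the nominal state. We call a steep group *confined* if, outside its window, its curve nowhere exceeds the maximum of zero and the carriers of its layer.

**Lemma 6.1.** *Suppose that $v\ge0$ and $|D_k(v)-Q_k|\le1$ for all $k$. Then every deviation is at most $R$ in absolute value, and every steep group is confined.*

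**Proof.** See Appendix D.2.

The windows can therefore be analyzed separately. The *response* of a carrier in a window is the change, from the nominal state, in the mass it sends during that window, divided by $\varepsilon$.

**Lemma 6.2.** *Fix deviations of absolute value at most $R$. Each steep group $k$ has exactly one cost at which it is confined and $D_k=Q_k$. At these costs the nonzero responses are as follows, where $d$ is the deviation of the left carrier at a bracket minus that of the right carrier.*

1. *At a round bracket, the left carrier responds by $\varphi(d)$, the right carrier by $-\varphi(d)-d$, and the upper carrier above them by $d$.*
2. *At a square bracket, the left carrier responds by $\varphi(d)$ and the right carrier by $-\varphi(d)$.*
3. *At a dot, let $w$ and $u$ be the deviations of the upper and lower carriers. They respond by $g(w-u)$ and $-g(w-u)$, respectively, where $1\le g=O(1)$.*

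*The function $\varphi$ of a wall is continuous, odd and increasing. On $[-h,h]$ its slope is $1/(2\kappa_e)\pm\lambda\,\mathrm{poly}(n)$ for a lower wall, and at most $2\lambda$ for an upper wall. Outside this interval it has a constant slope whose reciprocal is $O^*(\varepsilon)$.*

*Moreover, moving a confined steep group $k$ to this cost changes any other demand by at most $|D_k-Q_k|$.*

**Proof.** See Appendix D.3.

The term $d$ in part 1 is the one-way interaction described in the introduction. At a single bottleneck, only symmetric responses like that of part 2 occur.

### 6.2. Equivalent equations

For a round pair $e$, let $y_e$ be its deviation minus that of its parent. Let $w_f$ be the deviation of the upper carrier $f$. Put
$$u_f=\sum_{e:\,f\in e}y_e,\qquad j_f=g_f(w_f-u_f),$$
where $g_f$ is the coefficient of the dot of $f$. For the roof, put $u_f=0$ and $g_f=2/\varepsilon$; this accounts for the movement of its two outer ends. Let $\varphi_e$ be the sum of the two wall functions of $e$. If one of $f,f'$ is the parent of the other, let $\varphi_{ff'}$ be the sum of the two wall functions of the child.

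Add the responses of $e$ and all its descendants. The terms $\pm d$ at interior brackets cancel in pairs. The demand equations of the lower carriers are therefore equivalent to
$$y_e+\varphi_e(y_e)=\sum_{f\in e}j_f-a_e+\rho'_e\qquad\forall e,\tag{6.1}$$
with $\rho'=0$, where $a_e=0$ for auxiliary pairs. Those of the upper carriers, including the roof, are
$$j_f+\sum_{f'}\varphi_{ff'}(w_f-w_{f'})=\chi_f(y)+\rho'_f\qquad\forall f.\tag{6.2}$$
The residuals $\rho'$ will absorb demand errors. Let $z$ be the projection of $y^\circ$ onto $[-1,1]^n$.

**Lemma 6.3.** *There are a positive diagonal matrix $G$ with $\|G^{-1}\|=O^*(\varepsilon)$ and a matrix $\tilde A$ within $\eta/2$ of $A$ in every entry, with the following properties.*

1. *Every solution of (6.1)–(6.2) with deviations at most $R$ in absolute value and $\|\rho'\|_\infty\le\varepsilon$ satisfies $y^\circ\in[-2,2]^n$ and*
$$\|Ay^\circ+a+G(y^\circ-z)\|_\infty\le\eta/2 .$$
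2. *For $\rho'=0$, these solutions correspond one-to-one, through $y^\circ$, to the solutions $y^\circ\in[-2,2]^n$ of*
$$\tilde Ay^\circ+a+G(y^\circ-z)=0 .\tag{6.3}$$

**Proof.** See Appendix D.4.

### 6.3. Proof of Theorem 4.1

Let $z(v)$ be the vector $z$ just defined. By Proposition 3.1 and Lemmas 6.1–6.3, the equilibria correspond one-to-one to the solutions of (6.3) in $[-2,2]^n$.

Put $\xi=G(y^\circ-z)$, which lies in the normal cone of the box at $z$. Substituting $y^\circ=z+G^{-1}\xi$ turns (6.3) into
$$\xi=-(\hat Az+\hat a),\qquad(\hat A,\hat a)=(I+\tilde AG^{-1})^{-1}(\tilde A,a).$$
Hence $z$ solves [VI$(\hat A,\hat a)$] and determines $y^\circ$. Conversely, if $z$ solves that problem, then $y^\circ=z-G^{-1}(\hat Az+\hat a)$ projects to $z$, lies in $[-2,2]^n$, and solves (6.3). Since $\|G^{-1}\|=O^*(\varepsilon)$, the pair $(\hat A,\hat a)$ is within $\eta$ of $(A,a)$. This proves part 1.

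For part 2, take $\delta=\varepsilon^4/(10\mu_1K^2)$. By Proposition 3.1, a $\delta$-equilibrium has demand errors at most $\varepsilon^3$, so Lemma 6.1 applies. Move each steep group to the cost given by Lemma 6.2. This leaves $z(v)$ unchanged, and each carrier now has demand error at most $(N+1)\varepsilon^3$. Thus (6.1)–(6.2) hold with $\|\rho'\|_\infty\le\varepsilon$.

By Lemma 6.3, $\xi=G(y^\circ-z)$ is bounded by $O(n)$, so $y^\circ-z=O^*(\varepsilon)$. It follows that $\|Az+a+\xi\|_\infty\le\eta$. Therefore $z$ solves [VI$(A,a')$] with $a'=-Az-\xi$. Part 3 follows from the choice of parameters. ∎

## 7. Concluding remarks

This paper examined whether the LP theory of the bottleneck model extends to corridors with heterogeneous commuters. With one bottleneck, the equilibrium solves an LP problem and its costs are unique. With two, (i) the costs need not be unique, (ii) the model simulates arbitrary affine variational inequalities on a box, and (iii) its solution is PPAD-complete. Queue-eliminating tolls are still given by an LP problem, so the difficulty belongs to the untolled equilibrium.

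These are worst-case results. The hard instances use penalties of very different sizes and do not have the Monge property. They show that a restriction on preferences, such as those in the queue replacement literature, cannot simply be dropped. It remains to determine whether the Monge property alone gives uniqueness and an efficient algorithm in every corridor. The case $\mu_1\le\mu_2$ and the evening commute are also not treated here.

## Appendix A. Proof of Proposition 3.1

**Sufficiency.** Let $D(v)=Q$, and put $(x,b_1,b_2)=(x^v,P,W-P)$. Since $-m\le P'<1$ and $W'<1$, the flows are nonnegative and the entry times are increasing. Conditions (2.1) and (2.2) follow from (3.1). The delay of group $k$ is at least $T_k$, with equality whenever the group travels.

**The downstream queue.** Consider a $\delta$-equilibrium with $\delta\ge0$. By the definition of $v$, we have $b_1\ge P$ and $b_1+b_2\ge W$. We claim that $b_1\le P+\delta$.

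Suppose that this fails at $s'$, and let $s$ be the supremum of the earlier times at which it holds. Because $b_1$ has no upward jumps, $s<s'$ and $b_1(s)\le P(s)+\delta$. On $(s,s']$ no lower group travels and $b_1>0$. Conditions (2.1) and (2.2) therefore give
$$(1+m)(s'-s)\le s'-s-b_1(s')+b_1(s).$$
Hence $b_1(s')\le P(s)+\delta-m(s'-s)\le P(s')+\delta$, a contradiction.

**The flows.** Consider the $2K+1$ lines formed by zero and the extended sides of the curves $T_k$. The times at which two of them are within $\delta$ of each other are covered by at most $3K^2$ intervals, each of length at most $2\delta/\Delta$. There both $x_k$ and $x_k^v$ lie in $[0,\mu_1]$.

On each of the at most $4K^2$ remaining intervals, the curves and zero have a fixed order, with gaps exceeding $\delta$. In the lower layer, only the highest group can travel, and only if $P>0$. In that case the total flow is $\mu_1$.

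In the upper layer, only the highest group can travel, and only if $W>P$. In that case $b_2\ge W-b_1>0$, so its mass on any subinterval is the increment of $s-b_1(s)$. This is within $\delta$ of the increment of $s-P(s)$. Summing the errors proves part 2.

For $\delta=0$, the argument gives $b_1=P$ and $x=x^v$ almost everywhere. If $b_1+b_2>W$ at some time, this persists on an interval to its right. There $b_2>0$ although no upper group travels, which contradicts (2.2). This proves part 1.

**Existence and membership.** Let $V=1+\sum_kQ_k$, and let $\Phi(v)$ be the projection of $v+Q-D(v)$ onto $[0,V]^K$. Ties occur only at finitely many times, so $D$ is continuous by dominated convergence.

At a fixed point of $\Phi$, no $v_k$ is zero, because $v_k=0$ implies $D_k=0<Q_k$. Hence $D\le Q$. If $v_k\ge V$, the total flow is at least 1 on an interval of length greater than $V$, which is impossible. The fixed points are therefore exactly the equilibria, and Brouwer's theorem gives existence.

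We use the following result of Etessami and Yannakakis (2010). Suppose that a continuous self-map of a box is affine on each cell of a polyhedral subdivision. Suppose also that a polynomial-time procedure identifies the cell of a point, and the affine formula on it, by linear comparisons with rational coefficients of polynomial size. Then finding an exact rational fixed point is in PPAD.

The crossing times of the $2K+1$ lines are affine in $v$. Once they are sorted, the order of the curves between consecutive crossings is known, and $D$ is an explicit affine function. The projection requires $2K$ more comparisons. The result thus applies to $\Phi$. ∎

## Appendix B. Proof of Theorem 4.2

**Parts 1 and 2.** Membership follows from Proposition 3.1. For hardness, consider polymatrix games with two actions per player and payoffs in $[0,1]$. It is PPAD-hard to find a profile in which every action played is within $1/4$ of a best response (Deligkas et al., 2024).

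Let player $i$ use the first action with probability $(1+z_i)/2$. The payoff of the second action minus that of the first is an affine function $(Az+a)_i$ with coefficients in $[-1,1]$. Any solution of [VI$(A,a')$] with $\|a'-a\|_\infty\le1/4$ is a profile of the required kind. Now apply Theorem 4.1(2) and (3) with $\eta=1/4$.

**Part 3.** The equilibria form a finite union of polytopes, one for each cell in Appendix A. If there are two equilibria, these polytopes have two distinct vertices of polynomial size. The problem is therefore in coNP.

For hardness, we reduce from the independent set problem (Karp, 1972). Take a graph with $\nu$ vertices and a target size $r\ge1$. In the variables $p=(1+z)/2\in[0,1]^{\nu+1}$, define
$$F_0=\sum_{i\ge1}p_i-r+\tfrac12,\qquad F_i=p_0-\tfrac12-4\nu\sum_{l\text{ adjacent to }i}p_l .$$
Let $Az+a$ be a positive multiple of $-F$ with coefficients in $[-1,1]$. Choose $\eta$ so that the perturbation in Theorem 4.1(1) changes $F$ by less than $1/4$ throughout the box. A solution has $p_i=1$ where the perturbed $F_i$ is positive, and $p_i=0$ where it is negative.

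The point $p=0$ is always a solution, and it is the only solution with $p_0=0$. If an independent set of size $r$ exists, extend it to a maximal one. Its indicator vector, together with $p_0=1$, is a second solution.

Conversely, consider a solution with $p_0>0$. If $p_i>0$, then $F_i>-1/4$, so every neighbor $l$ of $i$ has $p_l<1/(4\nu)$. Thus $S=\{i\ge1:p_i\ge1/(4\nu)\}$ is independent. Also $F_0>-1/4$, so $|S|+1/4>r-3/4$ and $|S|\ge r$.

The equilibrium is therefore unique exactly when no independent set of size $r$ exists. ∎

## Appendix C. Proof of Lemma 5.1

**Registers.** Read the word from left to right, keeping one register for the ground and one for each open pair. Arrange them in a row: first the ground, then the round pairs from outermost to innermost, then a bar, then the square pairs from innermost to outermost.

The register of a square pair $f$ holds the part of $\chi_f$ read so far. The register of a round pair $e$ holds the sum of $j_f$ over the dots read so far that lie in $e$ but in no open round pair inside $e$. If $e$ is auxiliary, $y_e$ is subtracted from this sum. The ground register collects the remaining $j_f$.

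For $\rho=0$, four strings act on the registers next to the bar as follows.

- *New*, the string `[`, inserts a zero to the right of the bar.
- *Merge*, the string `•]`, maps $(\xi\mid\zeta)$ to $(\xi+\zeta\mid\ )$.
- *Right*, the string `(•]`, opens an auxiliary pair and maps $(\ \mid\zeta)$ to $(\zeta\mid\ )$. Indeed, $j_f=\zeta+y_e$, and the new register holds $j_f-y_e$.
- *Close*$(\kappa)$, the string `[)`, closes an auxiliary pair of gain $\kappa$. It maps $(\xi,\zeta\mid\ )$ to $(\xi+(1+\kappa)\zeta\mid-\kappa\zeta)$. Indeed, (5.1) reads $(1+1/\kappa)y_e=\zeta+y_e$, so $y_e=\kappa\zeta$. The left register receives $\zeta+y_e$, and the new one receives $-y_e$.

With residuals, $\rho_f$ is added to $\zeta$ in Merge and Right, and $y_e=\kappa(\zeta+\rho_e)$ in Close. The auxiliary signals are thus determined one at a time, in the order of closing. This proves unique solvability and part 3 for the word constructed below.

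**Blocks.** For $t\ne0$, we can realize the map
$$\text{Pass}(t):\quad(\xi,\zeta\mid\ )\mapsto(\xi+(1-t)\zeta\mid t\zeta).$$
For $t<0$, use Close$(-t)$. For $t>0$, use Close$(t)$, Right, Close$(1)$. In particular, Pass$(1)$ moves the bar to the left without changing any value.

The sequence New, Right, Right, Pass$(t)$ *splits* a register $\zeta$ into $((1-t)\zeta,\,t\zeta)$. Three splits, with $t=\frac12,-1,-1$, each followed by a merge, *swap* two neighbors:
$$(\xi,\zeta)\to(\xi+\tfrac12\zeta,\ \tfrac12\zeta)\to(2\xi+\zeta,\ -\xi)\to(\zeta,\xi).$$
This is a linear version of the familiar three-gate crossover in planar circuits (McColl, 1981). We call a bar move, merge, split or swap a *block*.

**The word.** Begin with `[(` repeated $n$ times, which opens the main pairs. The registers to the right of the bar now hold $y_n,\dots,y_1$. Define
$$o_i=2y_i-y_{i+1}-(Ay^\circ)_i+(Ay^\circ)_{i+1}=\sum_lC_{il}\,y_l,\qquad i=1,\dots,n,$$
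where terms with index $n+1$ are zero. Note that $|C_{il}|\le4$. The word continues in three stages.

1. Split each $y_l$ into $n$ equal parts, using parameters $t=(r-1)/r$ for $r=n,\dots,2$.
2. Split the $i$-th part into $C_{il}y_l$ and $(1/n-C_{il})y_l$. Choose their order so that $\frac12\le|t|\le4n+1$.
3. Sort the $2n^2$ registers by swaps, and merge them into $o_n,\dots,o_1,o_0$. Here $o_0$ collects the remainders. Return the bar to the left of these registers.

These stages use $O(n^4)$ blocks and leave the main registers equal to zero. End the word with `•])` repeated $n$ times, followed by `•]`. Closing the main pair $l$ adds $-y_l$ to the register holding $o_{l-1}$. Hence, for $\rho=0$,
$$\sum_{f\in i}j_f=\sum_{l\ge i}o_l-\sum_{l>i}y_l=2y_i-(Ay^\circ)_i .$$

**Bounds.** Each block consists of a bounded number of the four strings, and each string has $\ell^1$ operator norm $O(n)$. Complete blocks have norm 1, except for the splits of stage 2. Those act on different registers, so any run of complete blocks has norm $O(n)$.

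An input or residual reaches a later register through at most two partial blocks, one such run, and the final additions. Its effect is therefore polynomially bounded. Linearity gives parts 1 and 2. ∎

## Appendix D. Proofs for Sections 5 and 6

### D.1. Proof of Lemma 5.2

Let a pair $e$ have brackets at times $s_-<s_+$. By induction, its parent $\pi$ is affine with slope $\beta_\pi$ on $[s_-,s_+]$, where the ground has slope zero. The required curve has its peak at the time $\sigma_e$ given by
$$s_+-\sigma_e=(s_+-s_-)\frac{\beta_e-\beta_\pi}{\beta_e+\gamma_e}\in\Big[\frac L{6N^2},\frac L4\Big].$$
The peak thus lies after every symbol inside $e$ and outside every window. This completes the induction.

Both sides of $\bar T_e$ are steeper than the corresponding sides of $\bar T_\pi$ by at least $\varepsilon$. Therefore $U_e=\bar T_e-\bar T_\pi$ is positive exactly on $(s_-,s_+)$, and
$$|U_e(s)|\ge\varepsilon\operatorname{dist}(s,\{s_-,s_+\}).$$

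At any time $s$, the innermost enclosing carrier exceeds any other carrier of its layer by the sum of $|U_e(s)|$ along the path joining them in the parent tree. This sum is at least $4R\varepsilon$, unless the two carriers meet at a bracket whose window contains $s$. Deviations change a difference of curves by at most $2R\varepsilon$. ∎

### D.2. Proof of Lemma 6.1

**The constant $R$.** A lower group $k$ that travels does so at rate at least $m-\gamma_k\ge1/\mathrm{poly}(n)$. An upper group that travels does so at rate at least $1/2$. Every steep group has mass $O(B')$.

Hence the set $F$ of times at which some steep group travels has measure at most $E_0$. Here $E_0\ge B'$ is polynomial in $n$ and does not depend on $R$, $\lambda$ or $\varepsilon$. Put
$$E=\frac{2\mu_1E_0+3}{\min(m,1)},\qquad R=20N^4E .$$

**The roof covers the lower carriers.** The total lower mass is $O^*(1)$, so the set $\{P>0\}$ has measure $O^*(1)$. For every lower group $k$, this set contains the interval $\{T_k>0\}$, which contains $\sigma_k$ if it is nonempty. Thus $\{P>0\}$ lies within distance $O^*(1)$ of time zero, and every lower carrier has $v_k=O^*(\varepsilon)$.

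The roof has mass at least $2H/\varepsilon-O^*(1)$. Its demand is at most $2v_{\rm roof}/\varepsilon+O^*(1)$. Hence $v_{\rm roof}\ge H-O^*(\varepsilon)$, and the roof lies above every lower carrier on $\{P>0\}$.

**Lengths.** For a carrier $k$ other than the ground, let $\ell_k(v)$ be the measure of the set on which it is positive and highest among the carriers of its layer. Outside $F$, the carrier travels exactly on this set. Its rate there is $m+P'$ in the lower layer and $1-P'$ in the upper layer. Outside $F$, the slope $P'$ is $O^*(\varepsilon)$ on $\{P>0\}$ and zero elsewhere.

Consequently, $D_k(v)$ differs from $m\ell_k(v)$ or $\ell_k(v)$, respectively, by at most $\mu_1E_0+O^*(\varepsilon)$. The vector $\bar v$ also satisfies the hypothesis of the lemma, so the same estimate holds for it. This gives
$$|\ell_k(v)-\ell_k(\bar v)|\le E .\tag{D.1}$$

**Deviations.** Fix a layer, and include the zero function in it with deviation 0. Suppose that some deviation exceeds $R$ in absolute value. The sorted deviations then contain a gap larger than $R/N$. Let $S$ be the set of carriers on the side of the gap that does not contain the zero function, and put
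$$\Psi=\max_{k\in S}\bar T_k-\max_{k\notin S}\bar T_k .$$
The function $\Psi$ is $10N^2\varepsilon$-Lipschitz, and the nominal set of $S$ is $\{\Psi>0\}$. This set is nonempty and bounded. At any of its boundary points, $\Psi$ keeps opposite signs on the two sides for a time of at least $L$.

If $S$ lies above the gap, its actual set contains $\{\Psi>-\varepsilon R/N\}$. If $S$ lies below the gap, its actual set is contained in $\{\Psi\ge\varepsilon R/N\}$. In both cases its total length changes by at least
$$\min\{L,\ R/(10N^3)\}=2NE .$$
This contradicts (D.1), since $|S|\le N$.

**Confinement.** A steep group $k$ is steeper than every carrier. The set on which it exceeds zero and all carriers of its layer is therefore empty or an interval containing $\sigma_k$.

Up to a null set, this interval lies in $F$. For a lower group this is immediate. For an upper group, either an upper steep group travels, or $P\ge T_k$. In the latter case $P$ is positive and above the roof, so a lower steep group travels.

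The interval thus has length at most $E_0$. Since $\sigma_k$ is within $B'$ of its symbol, the interval lies in the window. ∎

### D.3. Proof of Lemma 6.2

**Monotonicity.** Raise the cost of a confined steep group $k$, keeping the carriers fixed. Its demand increases, strictly when it is positive. By (3.1), the masses of the carriers in the window do not increase. In particular, when $k$ is a lower group, the upper carrier sends a constant minus the integral of $1-T_k'$ over the interval where $T_k$ pierces it.

The total mass in the window, including that of the ground, is always $\mu_1$ times the length of the window. This proves uniqueness of the cost and the last assertion of the lemma. It remains to exhibit a confined curve with the right demand.

**Walls.** Let the wall meet the left and right carriers at times $t_-$ and $t_+$, and let $\Delta t_\pm$ be the changes from the nominal values. The two intersection conditions give
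$$(\beta-p)\Delta t_-+(\gamma+p')\Delta t_+=\varepsilon d .$$
Preserving the mass requires $(m+\beta)\Delta t_-=(m-\gamma)\Delta t_+$ for a lower wall, and $\Delta t_-=\Delta t_+$ for an upper wall. By (5.2), we obtain $\Delta t_\pm=\theta_\pm\varepsilon d$. These shifts are $O^*(\varepsilon)$, so the peak remains between $t_-$ and $t_+$.

The two carriers cross at time $\varepsilon d/J$. By (5.3), this time lies in $[t_-,t_+]$ exactly when $|d|\le h$. In that range the left carrier responds by $r\theta_-d$, where $r$ is its flow rate. For a lower wall $r=m+p$, and for an upper wall $r=1+O^*(\varepsilon)$. The slope $r\theta_-$ equals $(m-\gamma)/(\beta+\gamma)+O^*(\varepsilon)$ in the first case, and is at most $2\lambda$ in the second.

For $d>h$, keep the wall in its position for $d=h$ relative to the left carrier. It then rests on that carrier alone and keeps its mass. For $d<-h$, do the same with the right carrier. In both cases the crossing is exposed. It remains in the window because $|\varepsilon d/J|\le2R$. The response of the left carrier continues with slope $r/J$.

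At a square bracket, the total upper mass in the window is unchanged. At a round bracket, $P<W$ throughout the window. The upper carrier then sends the increment of $s-P(s)$ across the window, which changes by $\varepsilon d$. Conservation of the total mass gives the response of the right carrier.

**Spikes.** Let $q$ and $p$ be the slopes of the lower and upper carriers. Raise the spike by $\varepsilon\zeta$. The intervals on which it exceeds the two carriers lengthen in proportion to $\zeta-u$ and $\zeta-w$. By (3.1), the carriers respond by $-g_1(\zeta-u)$ and $-g_2(\zeta-w)$, where
$$g_1=(m+q)\Big(\frac1{\beta-q}+\frac1{\gamma+q}\Big),\qquad g_2=(1-p)\Big(\frac1{\beta-p}+\frac1{\gamma+p}\Big).$$
The spike keeps its mass when these responses sum to zero. This gives part 3 with $g=g_1g_2/(g_1+g_2)$. Both $g_1$ and $g_2$ are $O(1)$ and at least $4-O^*(\varepsilon)$. ∎

### D.4. Proof of Lemma 6.3

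**Step 1: rough bounds.** The right-hand side of (6.1) is $O^*(1)$. Beyond a threshold, $\varphi_e$ has a slope whose reciprocal is $O^*(\varepsilon)$. Hence $|y_i|\le2$ for main pairs, and $|y_e|\le B+1$ for auxiliary pairs.

**Step 2: upper walls stay within their thresholds.** Consider (6.2) at an upper carrier with the largest $w_f$. All its wall terms are nonnegative, and $g_f\ge1$. Both $|u_f|$ and $|\chi_f|$ are at most $N\|y\|_\infty$. Together with the same argument at the smallest $w_f$, this gives
$$\|w\|_\infty\le2N\|y\|_\infty+\|\rho'\|_\infty .\tag{D.2}$$
Thus $|w_f-w_{f'}|\le B'$. The first set of equations in (5.1) therefore holds with residuals of size $\lambda\,\mathrm{poly}(n)$.

**Step 3: auxiliary walls stay within their thresholds.** Suppose that $|y_e|>B$ for some auxiliary pair, and take the first such pair to be closed. Write $\varphi_e(y_e)$ as its linear part plus an excess $X$, which has the sign of $y_e$.

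For the auxiliary pairs closed earlier, (6.1) is (5.1) with a residual of size $\lambda\,\mathrm{poly}(n)$. For $e$, the residual contains the additional term $-X$. By Lemma 5.1(1) and (3),
$$|y_e+\kappa_eX|\le\Lambda(2n+1)<B .$$
This is impossible, because $X$ has the sign of $y_e$.

**Step 4: the main equations.** All of (5.1) now holds with $\|\rho\|_1\le\lambda\,\mathrm{poly}(n)$. For a main pair, only the opening wall can exceed its threshold. Hence
$$\varphi_i(y_i)=\big(1\pm\lambda\,\mathrm{poly}(n)\big)y_i+G_{ii}(y_i-z_i),$$
where $G_{ii}$ is the difference between the outer and inner slopes of that wall. Substituting this and Lemma 5.1(2) into (6.1) proves part 1.

**Step 5: the exact correspondence.** Put $\rho'=0$, and replace every upper and auxiliary wall function by its linear part. For given $y^\circ$, the auxiliary equations in (6.1) and the equations (6.2) form a square linear system.

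Any solution of this system satisfies (D.2). It therefore satisfies (5.1) with $\|\rho\|_1\le\lambda\,\mathrm{poly}(n)\|y\|_\infty$. For small $\lambda$, Lemma 5.1(1) gives
$$\|y\|_\infty\le2\Lambda\|y^\circ\|_1 .$$
The system is thus nonsingular, and its solution is linear in $y^\circ$. By Lemma 5.1(2), substituting this solution into the main equations gives (6.3), with $\tilde A$ within $\lambda\,\mathrm{poly}(n)\le\eta/2$ of $A$ in every entry.

By Steps 1–3, every solution of (6.1)–(6.2) with deviations at most $R$ in absolute value arises in this way. Conversely, let $y^\circ\in[-2,2]^n$ solve (6.3). The linear solution has $\|y\|_\infty\le B$ and $\|w\|_\infty\le2NB$. All the linearized walls are therefore within their thresholds, and all deviations are at most $B'\le R$ in absolute value. It follows that this solution satisfies (6.1)–(6.2). ∎
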